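\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bbV}{\mathbb V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fL}{{\mathfrak L}}
\newcommand{\fe}{\mathfrak e}
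\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Val}{Val}

\begin{document}

\title[Parameterized BV-solutions with rough loads]{Parameterized BV-solutions
for rate-independent systems\\ with rough loads:\\ existence and sharp
thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider semilinear rate-independent systems with nonconvex energy whose load
may jump and may have unbounded variation. For every initial state of finite
energy and every load of finite $p$-variation, $p<2$, in the dual of the energy
space, a subsequence of the viscous approximations converges to a parameterized
BV-solution. This holds locally in time in general, and globally if, for
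instance, the energy is semiconvex. We show that $p=2$ cannot be reached, that a
concave modulus of continuity $\omega$ guarantees existence if and only if
$\int_0^1\omega(h)h^{-3/2}\dd h<\infty$, and that for $p>1$ global existence
fails without a condition on the energy at infinity.
\end{abstract}

\keywords{rate-independent system; rough load; $p$-variation; parameterized
BV-solution; vanishing viscosity limit.}
\subjclass[2020]{Primary: 49J40, 35R05; Secondary: 34G25, 26A45, 74C05.}

\maketitle
{\small\tableofcontents}

\section{Introduction}

This paper asks how irregular the load $\ell$ may be if the rate-independent
system
\begin{equation}\label{ris}
0\in\partial\cR(\dot z(t))+\D\cI(z(t))-\ell(t),\qquad z(0)=z_0,\quad t\in[0,T],
\end{equation}
is to have a solution. We work in the semilinear setting of Mielke and Zelik
\cite{MZ}, with spaces $\cZ\Subset\cV\subset\cX$. The energy
$\cI(z)=\frac12\la Az,z\ra+\cF(z)$ is defined on $\cZ$ and contains a nonconvex
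term $\cF$ of lower order. The dissipation $\cR$ is equivalent to the norm of
$\cX$, and the viscosity that resolves the jumps acts in $\cV$. Knees and Zanini
\cite[Theorem~4.5]{KZ} proved that a normalized parameterized balanced viscosity
solution (BV-solution) exists if $\ell\in BV([0,T];\cV^*)$ and
$\D\cI(z_0)\in\cV^*$.

Our main result, Theorem~\ref{thm:main}, gives such solutions as vanishing
viscosity limits for every $z_0\in\cZ$ and every load in a space $\fL$. This
space contains all functions of finite $p$-variation in $\cZ^*$ with $p<2$, and
all regulated functions with values in $\cX^*$. The parameterized viscous
solutions converge uniformly in the norm of $\cZ$. If $\ell$ is the sum of a
function in $BV([0,T];\cZ^*)$ and a regulated $\cX^*$-valued function, nothing
is required of $\cI$ beyond the assumptions of \cite{KZ}. For the other loads in
$\fL$ these assumptions give a solution on a short interval. It is global if
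$\cF$ is semiconvex or if $\norm{\D\cI(z)}_{\cZ^*}\to\infty$ as
$\norm z_\cZ\to\infty$. The result is optimal in three respects.
\begin{itemize}
\item For $A=-\Delta$ and $(\cZ,\cV,\cX)=(H^1_0,L^2,L^1)$ on a bounded domain in
$\R^d$, the exact range is $p<2$ for loads of finite $p$-variation in $H^{-1}$,
and $p<2+4/d$ for loads of finite $p$-variation in $L^2$
(Corollary~\ref{cor:model} and Theorem~\ref{thm:model}). The second range
includes the paths of $L^2$-valued Wiener processes.
\item A concave modulus of continuity $\omega$ of $\ell:[0,T]\to\cZ^*$
guarantees existence for all semiconvex systems if and only if
$\int_0^1\omega(h)h^{-3/2}\dd h<\infty$ (Theorem~\ref{thm:dini}).
\item Under the assumptions of \cite{KZ} on $\cI$ alone, global existence holds
for $p=1$ and for no $p>1$ (Theorem~\ref{thm:blowup}).
\end{itemize}

Let us describe the argument. The estimates in \cite{KZ} control the work
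$\int\la\ell,\mathrm dz\ra$ by the variation of $\ell$, which is now infinite.
We use the $2$-variation of $z$ in $\cZ$ instead. To estimate an increment
$z(t)-z(s)$ of a viscous solution, we expand the energy around a time
$r\in(s,t)$ at which the speed is at most its average. The viscous force at
that time is paid for by the dissipation on $[s,t]$. This bounds the
\emph{square} of the $2$-variation by the dissipation and by work terms,
uniformly in the viscosity (Lemma~\ref{lem:incr}). For $\ell\in\fL$ the work is
\emph{linear} in the $2$-variation, and so the estimates close. In the limit
passage no bound for $\D\cI(z)$ in $\cV^*$ is available. We therefore obtain the
energy identity from Riemann sums based at stable points, and recover the
$\cV^*$-regularity afterwards from that identity.

The closest earlier work is \cite{KZ}, from which we take the solution concept
and the description of the load inside jumps. The reparameterization goes back
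to \cite{EM}. Its present form, and the use of uniform subdifferentiability for
the lower energy estimate, are taken from \cite{MRS}. That paper admits much
more general energies and initial states of finite energy, but it requires
differentiability in time. The stability of the concept of \cite{KZ} under weak
convergence of BV-loads is examined, in finite dimensions, in \cite{AM}. For
convex energies and discontinuous data we refer to \cite{KLi}. If $\cF=0$, then
\eqref{ris} is a play operator. Krej\v c\'\i\ and Lauren\c cot \cite{KLa} solve
it for BV-inputs, and for regulated inputs if the elastic domain has an interior
point; see \cite{KMR} for nonconvex constraints. Our treatment of the
$\cX^*$-valued part of the load is a version of their argument. In infinite
dimensions, however, $\partial\cR(0)$ has empty interior in $\cZ^*$, and the
range $1<p<2$ seems to be new even for $\cF=0$. Rough perturbations of
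finite-dimensional sweeping processes are studied in \cite{CMR}, and martingale
solutions of stochastic rate-independent equations in \cite{SS}. The pairing of
$p$-variation with $2$-variation is due to Young \cite{Y}, and $\fL$ is modeled
on the atomic space $U^2$ of \cite{KT,HHK}. As in \cite{KZ}, unidirectional
processes are not covered. Our optimality statements concern classes of loads;
we do not characterize the individual loads for which a fixed system is
solvable.

Sec.~\ref{s:ass} fixes the assumptions and introduces $\fL$. The viscous problem
is solved in Sec.~\ref{s:visc}, and the limit $\eps\to0$ is taken in
Sec.~\ref{s:limit}. Sec.~\ref{s:prop} deals with the behavior inside jumps, and
Sec.~\ref{s:opt} with the counterexamples. The appendix contains a chain rule
and a fact about sine polynomials.

\section{Basic assumptions and the class of loads}\label{s:ass}

Let $\cZ,\cV$ be separable Hilbert spaces and $\cX$ a Banach space with dense
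embeddings
\begin{equation}\label{ass:spaces}
\cZ\Subset\cV\subset\cX,
\end{equation}
the first of which is compact. The operators $A:\cZ\to\cZ^*$ and
$\bbV:\cV\to\cV^*$ are linear, bounded, symmetric and elliptic. We use the norms
$\norm z_\cZ^2=\la Az,z\ra$ and $\norm v_\cV^2=\la\bbV v,v\ra$. The energy is
$\cI(z)=\frac12\norm z_\cZ^2+\cF(z)$, where for some $q\ge1$
\begin{equation}\label{ass:F}
\cF\in C^2(\cZ;[0,\infty)),\quad \D\cF\in C^1(\cZ;\cV^*),\quad
\norm{\D^2\cF(z)v}_{\cV^*}\le C(1+\norm z_\cZ^q)\norm v_\cZ .
\end{equation}
The dissipation $\cR:\cX\to[0,\infty)$ is convex, positively one-homogeneous and
equivalent to the norm of $\cX$. We scale that norm so that
\begin{equation}\label{ass:R}
\norm v_\cX\le\cR(v)\le\kappa\norm v_\cX .
\end{equation}
Data with \eqref{ass:spaces}--\eqref{ass:R} are called a \emph{system}. These
are the assumptions of \cite{KZ}, and they are in force throughout.

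By \eqref{ass:F} and the symmetry of $\D^2\cF$, for $\norm{z_i}_\cZ\le\rho$ and
$v=z_2-z_1$ we have
\begin{equation}\label{lipF}
\norm{\D\cF(z_2)-\D\cF(z_1)}_{\cV^*}\le C_\rho\norm v_\cZ,\qquad
\norm{\D\cF(z_2)-\D\cF(z_1)}_{\cZ^*}+|\cF(z_2)-\cF(z_1)|\le C_\rho\norm v_\cV .
\end{equation}
Hence $\cF$ and $\D\cI:\cZ\to\cZ^*$ are sequentially weakly continuous. Taylor's
formula and Ehrling's inequality
$\norm v_\cV\le\delta\norm v_\cZ+C_\delta\norm v_\cX$ give
\begin{equation}\label{garding}
\cI(z_2)-\cI(z_1)-\la\D\cI(z_1),v\ra\ge\tfrac14\norm v_\cZ^2
-\lambda(\rho)\norm v_\cX^2 ,
\end{equation}
where $\lambda(\rho)\ge0$ denotes the least admissible constant. The set
$K:=\partial\cR(0)$ is bounded in $\cX^*\subset\cV^*\subset\cZ^*$, and
$\xi\in\partial\cR(v)$ means that $\xi\in K$ and $\la\xi,v\ra=\cR(v)$. For
$\sigma\in\cZ^*$ let
\[
\fe(\sigma):=\min_{\xi\in K}\norm{\sigma-\xi}_{\cV^*}\in[0,\infty].
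\]
Here $\norm\cdot_{\cV^*}=\infty$ outside $\cV^*$, and we agree that
$\infty\cdot0=0$. The sublevels of $\fe$ are weakly compact in $\cV^*$, so $\fe$
is weakly lower semicontinuous on $\cZ^*$. Moreover,
\begin{equation}\label{fenchel}
\la\sigma,v\ra\le\cR(v)+\fe(\sigma)\norm v_\cV\qquad(\sigma\in\cV^*,\ v\in\cV).
\end{equation}

A \emph{step function} on $[a,b]$ is a function $f=\sum_kf_k1_{I_k}$, where
$(I_k)$ is a finite partition of $[a,b]$ into intervals, single points being
allowed. The endpoints of the $I_k$ are its \emph{nodes}. For such a
representation we put
\[
|f|_2:=\Big(\sum\nolimits_k\norm{f_k}_{\cZ^*}^2\Big)^{1/2},\qquad
|f|_\infty:=\max\nolimits_k\norm{f_k}_{\cX^*}.
\]
Regulated functions are the uniform limits of step functions. For these we write
$\Val(f,t):=\{f(t-),f(t),f(t+)\}$, with $f(a-):=f(a)$ and $f(b+):=f(b)$. The
$p$-variation $\Var_{p,\cY}(f)$ in a normed space $\cY$ is the supremum of
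$(\sum_i\norm{f(t_i)-f(t_{i-1})}_\cY^p)^{1/p}$ over all partitions. The index
$p=1$ is omitted.

\begin{definition}
$\fL([a,b])$ consists of all $\ell=\sum_{j\ge0}(f^j+g^j)$ with step functions
$f^j,g^j$ such that $\sum_j(|f^j|_2+|g^j|_\infty)<\infty$. The infimum of these
sums is $\norm\ell_\fL$. We write $\fL:=\fL([0,T])$.
\end{definition}

The series converges uniformly in $\cZ^*$, so $\ell$ is regulated. Step
functions are dense in $\fL$, and restriction to a subinterval does not increase
the norm.

\begin{proposition}\label{prop:loads}
Each of the following conditions implies $\ell\in\fL$.
\begin{itemize}
\item[(a)] $\ell$ is regulated with values in $\cX^*$.
\item[(b)] $\Var_{p,\cY^*}(\ell)<\infty$, where $\norm\cdot_\cY$ is a norm on
$\cZ$ with $\norm v_\cY\le C\norm v_\cZ^\theta\norm v_\cX^{1-\theta}$,
$0<\theta\le1$, and $1\le p<2/\theta$. This includes $\cY=\cZ$ with $p<2$.
\item[(c)] $\norm{\ell(t)-\ell(s)}_{\cZ^*}\le\omega(|t-s|)$, where $\omega$ is
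nondecreasing and $\int_0^1\omega(h)h^{-3/2}\dd h<\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
In each case we write $\ell$ as a telescoping series of step functions. For (a)
this is immediate. For (c) we sample $\ell$ on the dyadic partitions and use
$\sum_j2^{j/2}\omega(2^{-j}T)<\infty$.

For (b) let $w(t)$ be the $p$-th power of the $p$-variation on $[0,t]$. Then
$\norm{\ell(t)-\ell(s)}_{\cY^*}^p\le w(t)-w(s)$ for $s<t$. On each nonempty
interval $w^{-1}([k2^{-jp},(k+1)2^{-jp}))$ replace $\ell$ by one of its values
there. The error is at most $2^{-j}$. Hence $\ell=\sum_jy^j$, where $y^j$ has at
most $C2^{jp}$ steps and $\norm{y^j(t)}_{\cY^*}\le C2^{-j}$. For every $\mu>0$
we have
$\norm v_\cY\le C\max\{\mu^{1-\theta}\norm v_\cZ,\mu^{-\theta}\norm v_\cX\}$. By
the Hahn--Banach theorem, applied to the diagonal of $\cZ\times\cX$, every
$y\in\cY^*$ therefore splits as
\[
y=f+g,\qquad\norm f_{\cZ^*}\le C\mu^{1-\theta}\norm y_{\cY^*},\qquad
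\norm g_{\cX^*}\le C\mu^{-\theta}\norm y_{\cY^*}.
\]
Since $p/2<1/\theta$, there is $\gamma\in(0,1/\theta)$ with
$1+\gamma(1-\theta)>p/2$. Split the values of $y^j$ with $\mu=2^{-j\gamma}$. This
gives $y^j=f^j+g^j$ with $|f^j|_2\le C2^{j(p/2-1-\gamma(1-\theta))}$ and
$|g^j|_\infty\le C2^{j(\gamma\theta-1)}$. Both bounds are summable.
\end{proof}

Loads will be integrated against curves from
\[
\cW([a,b]):=\{z\in C([a,b];\cZ)\,;\,
[z]:=\Var_{2,\cZ}(z)+\Var_\cX(z)<\infty\}.
\]

\begin{lemma}\label{lem:int}
Let $\ell\in\fL([a,b])$ and $z\in\cW([a,b])$. Then the Riemann--Stieltjes
integral of $\ell$ against $z$ exists, and
\begin{equation}\label{int1}
\Big|\int_a^b\la\ell,\mathrm dz\ra\Big|\le\norm\ell_\fL[z].
\end{equation}
For finitely many non-overlapping intervals $J_i=[a_i,b_i]\subset[a,b]$, points
$r_i\in J_i$ and values $\ell_i\in\Val(\ell,r_i)$ we have
\begin{equation}\label{int2}
\sum_i\Big|\int_{J_i}\la\ell-\ell_i,\mathrm dz\ra\Big|\le4\norm\ell_\fL[z],
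\end{equation}
and the left hand side tends to zero as $\max_i|J_i|\to0$. In particular,
$t\mapsto\int_a^t\la\ell,\mathrm dz\ra$ is continuous.
\end{lemma}

\begin{proof}
Let $\Delta(J)$ be the increment of $z$ over $J$, and let $f=\sum_kf_k1_{I_k}$.
In a tagged partition the intervals with tag in $I_k$ are consecutive. So a
Riemann sum of $f$ has the form $\sum_k\la f_k,\Delta(J_k')\ra$ with
non-overlapping $J_k'$, and it is bounded by $|f|_2\Var_{2,\cZ}(z)$. For
$\cX^*$-valued $f$ it is also bounded by $|f|_\infty\Var_\cX(z)$. Hence all
Riemann sums of $\ell$ are bounded by $\norm\ell_\fL[z]$. Since $z$ is
continuous, the sums of $f$ converge to $\sum_k\la f_k,\Delta(\bar I_k)\ra$ as
the mesh tends to zero. By density the integral exists and satisfies
\eqref{int1}.

By \eqref{int1} and subadditivity, it suffices to estimate the left hand side of
\eqref{int2} for a step function $f$, and we may assume $a_i<b_i$. The bound
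$2|f|_\infty\Var_\cX(z)$ is clear. For the other bound, note that only the $J_i$
containing a node contribute, and that each $\bar I_k$ meets at most four of
these. Such an interval contributes
\[
\sum\nolimits_k\la f_k,\Delta(\bar I_k\cap J_i)\ra-\la f_{k(i)},\Delta(J_i)\ra,
\qquad\text{where }\bar I_{k(i)}\cap J_i\ne\emptyset .
\]
By the Cauchy--Schwarz inequality, the absolute values of either term sum over
$i$ to at most $2|f|_2\Var_{2,\cZ}(z)$. This proves \eqref{int2}. For fixed $f$
the number of contributing intervals is bounded, so the sum tends to zero with
$\max_i|J_i|$. Density and \eqref{int2} extend this to $\ell$.
\end{proof}

For existence on all of $[0,T]$ we shall need \emph{one} of the following
conditions.
\begin{itemize}
\item[(B1)] $\lambda(\rho)\le C(1+\rho)$ for all $\rho$. This holds if
$\cF+\mu\norm\cdot_\cV^2$ is convex for some $\mu$.
\item[(B2)] $\norm{\D\cI(z)}_{\cZ^*}\to\infty$ as $\norm z_\cZ\to\infty$. This
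holds if $\la\D\cF(z),z\ra\ge-C(1+\norm z_\cZ)$.
\item[(B3)] $\ell$ is the sum of a function in $BV([0,T];\cZ^*)$ and a regulated
$\cX^*$-valued function.
\end{itemize}
The loads of \cite{KZ} satisfy (B3).

\section{Viscous solutions and uniform estimates}\label{s:visc}

Let $\eps>0$, $\ell\in\fL$ and $[a,b]\subset[0,T]$. The viscous problem is
\begin{equation}\label{visc}
\sigma(t):=\ell(t)-\D\cI(z(t))\in\partial\cR(\dot z(t))+\eps\bbV\dot z(t)
\qquad\text{for a.a. }t\in(a,b).
\end{equation}
It implies $\fe(\sigma)\le\eps\norm{\dot z}_\cV$. Testing with $\dot z$ and
using \eqref{fenchel} gives equality. Hence the dissipation is
\begin{equation}\label{diss}
\cD(s,t):=\int_s^t\cR(\dot z)+\eps\norm{\dot z}_\cV^2\dd r
=\int_s^t\cR(\dot z)+\fe(\sigma)\norm{\dot z}_\cV\dd r
\ge\frac1\eps\int_s^t\fe(\sigma)^2\dd r .
\end{equation}

\begin{definition}
A \emph{viscous solution} on $[a,b]$ is a function
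$z\in H^1(a,b;\cV)\cap\cW([a,b])$ that satisfies \eqref{visc} and
\begin{equation}\label{edb}
\cI(z(t))+\cD(s,t)=\cI(z(s))+\int_s^t\la\ell,\mathrm dz\ra
\qquad(a\le s\le t\le b).
\end{equation}
\end{definition}

The constants in the next two lemmas depend only on the system.

\begin{lemma}\label{lem:incr}
Let $z$ be a viscous solution with $\norm{z(\cdot)}_\cZ\le\rho$. For all $s<t$
there is $r\in(s,t)$ with
\begin{equation}\label{incr}
\norm{z(t)-z(s)}_\cZ^2\le C(1+\rho\lambda(\rho))\cD(s,t)
+8\Big|\int_s^r\la\ell-\ell(r),\mathrm dz\ra\Big|
+8\Big|\int_r^t\la\ell-\ell(r),\mathrm dz\ra\Big| .
\end{equation}
Consequently, with $\cD=\cD(a,b)$,
\begin{equation}\label{var2}
[z]\le C\Big(\sqrt{(1+\rho\lambda(\rho))\cD}+\cD+\norm\ell_\fL\Big).
\end{equation}
\end{lemma}

\begin{proof}
Choose $r\in(s,t)$ such that \eqref{visc} holds at $r$ and
$\norm{\dot z(r)}_\cV$ does not exceed the mean of $\norm{\dot z}_\cV$ over
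$(s,t)$. Let $t'\in\{s,t\}$ and $v=z(t')-z(r)$. Then $\norm v_\cX\le\cD(s,t)$,
$\norm v_\cX\le C\rho$, and
\[
\la\sigma(r),v\ra\le\cR(v)+\eps\norm{\dot z(r)}_\cV\norm v_\cV
\le\kappa\cD(s,t)+\frac\eps{t-s}\Big(\int_s^t\norm{\dot z}_\cV\Big)^2
\le(\kappa+1)\cD(s,t).
\]
From \eqref{garding} and \eqref{edb} we obtain
\begin{align*}
\tfrac14\norm v_\cZ^2&\le\cI(z(t'))-\cI(z(r))-\la\ell(r),v\ra
+\la\sigma(r),v\ra+\lambda(\rho)\norm v_\cX^2\\
&\le\Big|\int_r^{t'}\la\ell-\ell(r),\mathrm dz\ra\Big|
+\big(\kappa+2+C\rho\lambda(\rho)\big)\cD(s,t).
\end{align*}
The two choices of $t'$ together give \eqref{incr}. Now sum \eqref{incr} over a
partition and use \eqref{int2} and $\Var_\cX(z)\le\cD$. For $V=\Var_{2,\cZ}(z)$
this yields
\[
V^2\le C(1+\rho\lambda(\rho))\cD+32\norm\ell_\fL(V+\cD).
\]
Since $V<\infty$, estimate \eqref{var2} follows.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $z$ be a viscous solution on $[a,b]$ and put
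$E(t):=1+\max_{[a,t]}\norm z_\cZ^2+\cD(a,t)$. Assume that on $[a,b]$
\[
\ell=\ell^0+\ell^1,\qquad\sup\norm{\ell^0}_{\cZ^*}+\Var_{\cZ^*}(\ell^0)\le L,
\qquad\norm{\ell^1}_\fL\le\eta\le1 .
\]
Then, with $\psi(E):=E+\lambda(\sqrt E)^{1/2}E^{3/4}$ and a constant $C_0\ge2$,
\begin{equation}\label{energy}
E(t)\le C_0\big(1+\cI(z(a))+L^2+\norm\ell_\fL\big)+C_0\eta\,\psi(E(t)).
\end{equation}
If $\sup\norm{\ell^1}_{\cX^*}\le1/6$, the last term may be omitted.
\end{lemma}

\begin{proof}
Summation by parts bounds the work of $\ell^0$ on $[a,t']$, $t'\le t$, by
$2L\sqrt{E(t)}$. Since $\cI\ge\frac12\norm\cdot_\cZ^2$, identity \eqref{edb}
gives
\[
E(t)\le1+3\Big(\cI(z(a))+2L\sqrt{E(t)}
+\max_{t'\le t}\Big|\int_a^{t'}\la\ell^1,\mathrm dz\ra\Big|\Big).
\]
By \eqref{int1} and \eqref{var2} on $[a,t]$ with $\rho=\sqrt{E(t)}$, the maximum
is at most $C\eta(\psi(E(t))+\norm\ell_\fL)$. If
$\sup\norm{\ell^1}_{\cX^*}\le1/6$, it is at most $E(t)/6$. Young's inequality
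concludes the proof.
\end{proof}

We use one existence result, namely \cite[Proposition~3.3]{KZ} for the load zero.
It states that for every system, every $\eps>0$ and every initial value in $\cZ$,
problem \eqref{visc} with $\ell=0$ has a solution in
$H^1(a,b;\cV)\cap L^\infty(a,b;\cZ)$.

\begin{proposition}\label{prop:visc}
Let $\ell\in\fL$. Viscous solutions are determined by their initial values, and
the following holds.
\begin{itemize}
\item[(a)] For every $\rho_0$ there are $\tau,E_0>0$ such that, whenever
$\eps>0$, $b-a\le\tau$ and $\norm{z_a}_\cZ\le\rho_0$, there is a viscous
solution on $[a,b]$ with $z(a)=z_a$ and $E(b)\le2E_0$.
\item[(b)] Assume one of {\rm(B1)--(B3)} and let $z_0\in\cZ$. Then there is
$\eps_0>0$ such that for $\eps\le\eps_0$ the viscous solution $z_\eps$ with
$z_\eps(0)=z_0$ exists on $[0,T]$, and
\begin{equation}\label{unif}
\sup_{\eps\le\eps_0}\Big(\max_{[0,T]}\norm{z_\eps}_\cZ+\cD_\eps(0,T)
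+[z_\eps]\Big)<\infty .
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Step loads: Let first $\ell\equiv f\in\cZ^*$. The functional
$\cF(\cdot+A^{-1}f)$ satisfies \eqref{ass:F}. Hence the quoted result, applied
to $z-A^{-1}f$, provides a solution of \eqref{visc}. The inclusion shows that
$Az-f\in L^2(a,b;\cV^*)$, so Lemma~\ref{lem:chain} gives $z\in C([a,b];\cZ)$ and
\eqref{edb}. For a constant load, the proof of \eqref{incr} does not use
$[z]<\infty$, and the integrals in \eqref{incr} vanish. Therefore
$z\in\cW([a,b])$. By concatenation, viscous solutions exist for all step loads.

Uniqueness and comparison: Let $z_1,z_2$ be viscous solutions with
$z_1(a)=z_2(a)$, both bounded by $\rho$ in $\cZ$, for loads whose difference
$\ell_1-\ell_2$ is a step function. Put $u=z_1-z_2$. By \eqref{visc} we have
$Au-(\ell_1-\ell_2)\in L^2(a,b;\cV^*)$. We test the difference of the inclusions
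with $\dot u$, and use the monotonicity of $\partial\cR$, estimate \eqref{lipF},
and Lemma~\ref{lem:chain} with $\cF=0$ between the nodes. This gives
\[
\tfrac12\norm{u(t)}_\cZ^2+\eps\int_a^t\norm{\dot u}_\cV^2\dd r
\le\int_a^t\la\ell_1-\ell_2,\mathrm du\ra
+C_\rho\int_a^t\norm u_\cZ\norm{\dot u}_\cV\dd r .
\]
By \eqref{int1} and the inequalities of Young and Gronwall,
\begin{equation}\label{cauchy}
\max_{[a,b]}\norm u_\cZ^2+\int_a^b\norm{\dot u}_\cV^2\dd r
\le C_{\eps,\rho}\norm{\ell_1-\ell_2}_\fL\big([z_1]+[z_2]\big).
\end{equation}
For $\ell_1=\ell_2$ this is uniqueness.

Proof of (a): Take step functions $\ell_n\to\ell$ in $\fL$ with
$\norm{\ell_n-\ell}_\fL\le1$, and set
\[
L:=5\sup_{n,t}\norm{\ell_n(t)}_{\cZ^*},\qquad
E_0:=C_0\Big(2+\sup_{\norm z_\cZ\le\rho_0}\cI(z)+L^2+\norm\ell_\fL\Big).
\]
Choose $\eta\in(0,1]$ with $C_0\eta\psi(2E_0)<E_0$. Next choose $n_0$ with
$\norm{\ell_n-\ell_{n_0}}_\fL\le\eta$ for $n\ge n_0$, and finally $\tau>0$
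smaller than the distance between any two nodes of $\ell_{n_0}$. Let $z_n$ be
the viscous solution for $\ell_n$, $n\ge n_0$. The interval $[a,b]$ contains at
most one node of $\ell_{n_0}$, so Lemma~\ref{lem:energy} applies to $z_n$ with
$\ell^0=\ell_{n_0}$. It shows that the continuous function $E_n$ never takes the
value $2E_0$. As $E_n(a)\le E_0$, we get $E_n(b)<2E_0$, and $[z_n]$ is bounded
by \eqref{var2}.

By \eqref{cauchy}, $z_n\to z$ in $C([a,b];\cZ)\cap H^1(a,b;\cV)$. The limit
satisfies $[z]<\infty$ and $E(b)\le2E_0$. Along a subsequence and for almost all
$t$, we have $\dot z_n(t)\to\dot z(t)$ in $\cV$, while
$\sigma_n(t)-\eps\bbV\dot z_n(t)\in K$ converges in $\cZ^*$, hence weakly in
$\cV^*$. Thus $z$ satisfies \eqref{visc}. For every $k$,
\[
\Big|\int_s^t\la\ell_n,\mathrm dz_n\ra-\int_s^t\la\ell,\mathrm dz\ra\Big|
\le C\big(\norm{\ell_n-\ell_k}_\fL+\norm{\ell-\ell_k}_\fL\big)
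+\Big|\int_s^t\la\ell_k,\mathrm d(z_n-z)\ra\Big| .
\]
Letting $n\to\infty$ and then $k\to\infty$ shows that \eqref{edb} passes to the
limit.

Proof of (b): By \eqref{var2} it suffices to bound $E$. Under (B1) we have
$\psi(E)\le CE$ for $E\ge1$. We take for $\ell^0$ a step function so close to
$\ell$ that the last term in \eqref{energy} can be absorbed. Under (B3) we
approximate the regulated part by a step function and obtain a decomposition
with $\sup\norm{\ell^1}_{\cX^*}\le1/6$. In both cases $E(b)$ is bounded for
every viscous solution on an interval $[0,b]$, uniformly in $b$ and $\eps$. By
(a) the solution extends to $[0,T]$ in steps of fixed length.

Under (B2) choose $\rho_0\ge\norm{z_0}_\cZ$ such that
$\fe(\ell(t)-\D\cI(z))\ge1$ for all $t$ whenever $\norm z_\cZ>\rho_0$. Take
$\tau,E_0$ from (a) and $\eps_0<\tau/(4E_0)$. Suppose that
$\norm{z_\eps(a)}_\cZ\le\rho_0$ and $a+\tau<T$. Then \eqref{diss} gives
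$\int_a^{a+\tau}\fe(\sigma)^2\le2\eps E_0<\tau/2$. Hence
$\norm{z_\eps(a')}_\cZ\le\rho_0$ for some $a'\in[a+\tau/2,a+\tau]$, and we
restart from $a'$. After at most $2T/\tau+1$ applications of (a) we reach $T$.
\end{proof}

\section{The vanishing viscosity limit}\label{s:limit}

Let $\eps_n\searrow0$, and let $z_n=z_{\eps_n}$ be viscous solutions on $[0,T]$
that start from $z_0$ and satisfy \eqref{unif}. Following \cite{MRS,KZ} we put
\[
s_n(t):=t+\cD_n(0,t),\quad S_n:=s_n(T),\quad\hat t_n:=s_n^{-1},\quad
\hat z_n:=z_n\circ\hat t_n,\quad\hat\ell_n:=\ell\circ\hat t_n,
\]
where $\hat t_n(s):=T$ for $s>S_n$. Then
\begin{equation}\label{arc}
\hat t_n(b)-\hat t_n(a)+\cD_n(\hat t_n(a),\hat t_n(b))\le b-a\qquad(a<b).
\end{equation}

\begin{proposition}\label{prop:comp}
There are a subsequence, a number $S>0$, a nondecreasing $1$-Lipschitz
surjection $\hat t:[0,S]\to[0,T]$, a curve $\hat z\in\cW([0,S])$ that is
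$1$-Lipschitz in $\cX$, and $\hat\ell\in\fL([0,S])$ with the following
properties.
\begin{itemize}
\item[(a)] $S_n\to S$, $\hat t_n\to\hat t$ uniformly, and the $\hat z_n$ are
equicontinuous in $\cZ$.
\item[(b)] If $r_n\to s$ in $[0,S]$, then
$\hat z_n(r_n)\rightharpoonup\hat z(s)$ in $\cZ$, and the $\cZ^*$-distance from
$\hat\ell_n(r_n)$ to $\Val(\hat\ell,s)$ tends to zero.
\item[(c)] $\int_0^{\hat t_n(s)}\la\ell,\mathrm dz_n\ra\to
\int_0^s\la\hat\ell,\mathrm d\hat z\ra$ for every $s\in[0,S]$.
\item[(d)] For every $t\in[0,T]$ there is $s_*(t)\in\hat t^{-1}(t)$ such that,
for $s\in\hat t^{-1}(t)$,
\begin{equation}\label{hatl}
\hat\ell(s)=\begin{cases}\ell(t-),&s<s_*(t),\\ \ell(t+),&s>s_*(t),\end{cases}
\qquad\text{and}\qquad\hat\ell(s_*(t))\in\Val(\ell,t).
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Given $\eta>0$, take a step function $f$ with $\norm{\ell-f}_\fL\le\eta$. If
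$(s,t)$ contains no node of $f$, then $f$ does not contribute to the integrals
in \eqref{incr}. By \eqref{int2} and \eqref{unif} we then have
$\norm{z_n(t)-z_n(s)}_\cZ^2\le C(\cD_n(s,t)+\eta)$. If $b-a$ is smaller than the
distance between any two nodes, $[\hat t_n(a),\hat t_n(b)]$ contains at most one
node. Hence $\norm{\hat z_n(b)-\hat z_n(a)}_\cZ^2\le C(b-a+\eta)$, with $C$
independent of $n$ and $\eta$. This is the equicontinuity.

By the theorems of Arzel\`a--Ascoli and Helly we may assume that $S_n\to S$,
that $\hat t_n\to\hat t$ uniformly, that $\hat z_n\to\hat z$ uniformly in $\cV$,
and that $s_n(t)\to s_*(t)$ for every $t$. The bound in $\cZ$ gives the first
part of (b). The regularity of $\hat t$ and $\hat z$ follows by lower
semicontinuity. Moreover, $s_*(0)=0$, $s_*(T)=S$ and $\hat t(s_*(t))=t$, so
$s_*$ is strictly increasing.

For a regulated function $f$ define $\hat f$ as in \eqref{hatl}, with
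$\hat f(s_*(t)):=f(t)$. The map $f\mapsto\hat f$ is linear and does not increase
the supremum norm. It sends the indicator of an interval with endpoints
$t_1\le t_2$ to the indicator of an interval with endpoints
$s_*(t_1),s_*(t_2)$. Thus it preserves $|\cdot|_2$ and $|\cdot|_\infty$, and
$\norm{\hat f}_\fL\le\norm f_\fL$ for $f\in\fL$. This defines $\hat\ell$ and
proves (d).

If $f$ is a step function with nodes $t_k$, then $f\circ\hat t_n$ has the same
values as $\hat f$, and its nodes $s_n(t_k)$ converge to the distinct points
$s_*(t_k)$. So $f(\hat t_n(r_n))\in\Val(\hat f,s)$ for large $n$, and uniform
approximation completes the proof of (b). By \eqref{int1}, density and
linearity, it suffices to check (c) for $\ell=\phi1_I$, where $\phi\in\cZ^*$ and
$I$ has endpoints $t_1\le t_2$. In this case the integral equals
$\la\phi,\hat z_n(s_n(t_2)\wedge s)-\hat z_n(s_n(t_1)\wedge s)\ra$, and (b)
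applies.
\end{proof}

As in \cite{KZ}, the failure of local stability is measured by
\[
\fm(s):=\min\{\fe(f-\D\cI(\hat z(s)))\,;\,f\in\Val(\hat\ell,s)\},\qquad
G:=\{s\in[0,S]\,;\,\fm(s)>0\}.
\]
In our situation $\fm$ may take the value $\infty$.

\begin{lemma}\label{lem:lsc}
If $\hat\ell$ is regulated and $\hat z$ is weakly continuous in $\cZ$, then
$\fm$ is lower semicontinuous and $G$ is open in $[0,S]$. In the situation of
Proposition~\ref{prop:comp}, for all $[a,b]\subset[0,S]$,
\[
\liminf_n\ \inf_{[a,b]}\fe(\hat\ell_n-\D\cI(\hat z_n))\ge\min_{[a,b]}\fm .
\]
\end{lemma}

\begin{proof}
Let $r_n\to s$, and let $f_n\in\Val(\hat\ell,r_n)$ or $f_n=\hat\ell_n(r_n)$,
respectively. A subsequence of $(f_n)$ converges to an element of
$\Val(\hat\ell,s)$. Both claims now follow from the weak continuity of $\D\cI$
and the weak lower semicontinuity of $\fe$.
\end{proof}

Since $\hat z$ is Lipschitz in $\cX$, the limit
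$\cR[\hat z'](s):=\lim_{h\searrow0}\cR((\hat z(s+h)-\hat z(s))/h)$ exists almost
everywhere, and $\cR(\hat z(b)-\hat z(a))\le\int_a^b\cR[\hat z']\dd s$; see
\cite[Section~2.2]{MRS}. We set
\[
\fp:=\cR[\hat z']+\fm\norm{\hat z'}_\cV\ \text{ on }G,\qquad
\fp:=\cR[\hat z']\ \text{ on }[0,S]\setminus G .
\]
The existence of $\hat z'$ on $G$ is part of the next statement.

\begin{theorem}\label{thm:main}
Assume \eqref{ass:spaces}--\eqref{ass:R}, let $z_0\in\cZ$ and $\ell\in\fL$, and
let one of {\rm(B1)--(B3)} hold. Then every sequence $\eps_n\searrow0$ has a
subsequence along which the parameterized viscous solutions converge as in
Proposition~\ref{prop:comp}. Every limit $(S,\hat t,\hat z,\hat\ell)$ obtained
in this way satisfies $\hat z(0)=z_0$,
$\hat z\in W^{1,\infty}_{\rm loc}(G;\cV)$ and
\begin{gather}
\hat t'=0\ \text{ a.e.\ on }G,\qquad\hat t'+\fp=1\ \text{ a.e.\ on }[0,S],
\label{normal}\\
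\cI(\hat z(s))+\int_0^s\fp\dd r=\cI(z_0)+\int_0^s\la\hat\ell,\mathrm d\hat z\ra
\qquad\text{for all }s\in[0,S].\label{EDB}
\end{gather}
Moreover, $\hat z_n\to\hat z$ strongly in $C([0,S];\cZ)$. Without
{\rm(B1)--(B3)}, all of this holds with $T$ replaced by some $T_0\in(0,T]$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:visc} and \eqref{var2} provide \eqref{unif}, on $[0,T]$ or
on $[0,T_0]$ with $T_0=\min\{\tau,T\}$. So Proposition~\ref{prop:comp} applies.
By Lemma~\ref{lem:int} the function
\[
\Phi(s):=\cI(z_0)-\cI(\hat z(s))+\int_0^s\la\hat\ell,\mathrm d\hat z\ra
\]
is continuous. We shall prove the cycle of inequalities
\begin{equation}\label{cycle}
\int_0^s\fp\dd r\le s-\hat t(s)\le\Phi(s)\le\int_0^s\fp\dd r .
\end{equation}

Complementarity and the first inequality: Let $a<b$, and let $c=0$ or
$0<c<\min_{[a,b]}\fm$. By Lemma~\ref{lem:lsc}, $\fe(\sigma_n)\ge c$ on
$[\hat t_n(a),\hat t_n(b)]$ for large $n$. Then \eqref{diss} gives
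$c^2(\hat t_n(b)-\hat t_n(a))\le\eps_nS_n\to0$. Hence $\hat t$ is locally
constant on $G$. From \eqref{diss} and \eqref{arc} we also obtain in the limit
\[
\hat t(b)-\hat t(a)+\cR(\hat z(b)-\hat z(a))+c\norm{\hat z(b)-\hat z(a)}_\cV
\le b-a .
\]
Thus $\hat z\in W^{1,\infty}_{\rm loc}(G;\cV)$. By lower semicontinuity, every
$c\in(0,\fm(a))$ is admissible when $b$ is close to $a$. Dividing by $b-a$ and
letting $b\searrow a$, we find $\hat t'+\fp\le1$ almost everywhere.

The second inequality: Identity \eqref{edb} on $[0,\hat t_n(s)]$ reads
\[
\cI(\hat z_n(s))+(s\wedge S_n)-\hat t_n(s)
=\cI(z_0)+\int_0^{\hat t_n(s)}\la\ell,\mathrm dz_n\ra .
\]
By Proposition~\ref{prop:comp}(c), $\cI(\hat z_n(s))$ converges. Weak lower
semicontinuity gives
\begin{equation}\label{defect}
\Phi(s)-(s-\hat t(s))=\lim_n\cI(\hat z_n(s))-\cI(\hat z(s))\ge0 .
\end{equation}

The third inequality: We consider two kinds of intervals $[a,b]$. Suppose first
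that $(a,b)\subset G$. Then $\hat t\equiv t$ on $[a,b]$, and by \eqref{hatl} the
load $\hat\ell$ is constant on either side of $s_*(t)$. Take a compact interval
in $(a,b)\setminus\{s_*(t)\}$ and let $f$ be the value of $\hat\ell$ on it. There
we have $\fm=\fe(f-\D\cI(\hat z))$, hence $\norm{A\hat z-f}_{\cV^*}\le\fm+C$. As
$\fm\norm{\hat z'}_\cV\le1$, Lemma~\ref{lem:chain} applies. Together with
\eqref{fenchel} it shows that $\Phi$ is absolutely continuous there, with
\begin{equation}\label{Phiprime}
\Phi'=\la\hat\ell-\D\cI(\hat z),\hat z'\ra\le\fp .
\end{equation}
By continuity, $\Phi(b)-\Phi(a)\le\int_a^b\fp\dd r$.

Suppose next that $a\notin G$. Then $f_a-\D\cI(\hat z(a))\in K$ for some
$f_a\in\Val(\hat\ell,a)$. With $v=\hat z(b)-\hat z(a)$, estimate \eqref{garding}
yields
\begin{align*}
\Phi(b)-\Phi(a)&\le\int_a^b\la\hat\ell-f_a,\mathrm d\hat z\ra
+\la f_a-\D\cI(\hat z(a)),v\ra+C\norm v_\cX^2\\
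&\le\int_a^b\la\hat\ell-f_a,\mathrm d\hat z\ra+\int_a^b\fp\dd r+C(b-a)^2 .
\end{align*}

Now take a partition of $[0,s]$ of mesh at most $h$. If the interior of one of
its intervals is not contained in $G$, split that interval at its first point
outside $G$. Every interval is then of one of the two kinds. Summation gives
\[
\Phi(s)\le\int_0^s\fp\dd r+CSh
+\sum\Big|\int_a^b\la\hat\ell-f_a,\mathrm d\hat z\ra\Big| ,
\]
where the sum runs over the intervals of the second kind. By
Lemma~\ref{lem:int} the sum tends to zero with $h$. This proves \eqref{cycle}.

Conclusion: Equality holds throughout \eqref{cycle}, which gives \eqref{normal}
and \eqref{EDB}. By \eqref{defect}, $\cI(\hat z_n(s))\to\cI(\hat z(s))$. Since
$\cF$ is weakly continuous, the norms converge, and so
$\hat z_n(s)\to\hat z(s)$ in $\cZ$. Equicontinuity makes this convergence
uniform.
\end{proof}

\begin{definition}\label{def:sol}
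Let $\ell:[0,T]\to\cZ^*$ be regulated. A tuple $(S,\hat t,\hat z,\hat\ell)$ is a
\emph{normalized parameterized BV-solution} of \eqref{ris}, or briefly a
\emph{solution}, if
\begin{itemize}
\item $\hat t:[0,S]\to[0,T]$ is Lipschitz, nondecreasing and onto;
\item $\hat z:[0,S]\to\cZ$ is bounded, Lipschitz in $\cX$, and $\hat z(0)=z_0$;
\item $\hat\ell$ is regulated and of the form \eqref{hatl};
\item $\hat z\in W^{1,1}_{\rm loc}(G;\cV)$, and \eqref{normal}--\eqref{EDB} hold
with a Kurzweil integral in \eqref{EDB}.
\end{itemize}
\end{definition}

Riemann--Stieltjes integrals are Kurzweil integrals, so Theorem~\ref{thm:main}
produces solutions. Since $\fm=\fe(\hat\ell-\D\cI(\hat z))$ outside a countable
set, this is \cite[Definition~4.6]{KZ} without the two requirements
$\hat\ell\in BV([0,S];\cV^*)$ and
$\hat\ell-\D\cI(\hat z)\in L^\infty_{\rm loc}(G;\cV^*)$. These reflect the
regularity of the data in \cite{KZ}, and we return to them in
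Remark~\ref{rem:KZ}.

The standard example is given, for a bounded open set $\Omega\subset\R^d$, by
\begin{equation}\label{model}
\cZ=H^1_0(\Omega),\qquad\cV=L^2(\Omega),\qquad\cX=L^1(\Omega),\qquad A=-\Delta .
\end{equation}
For $d\le3$ the double well $\cF(z)=\int_\Omega(z^2-1)^2\dd x$ satisfies
\eqref{ass:F} and (B1).

\begin{corollary}\label{cor:model}
Consider a system with \eqref{model} and {\rm(B1)} or {\rm(B2)}. A solution
exists for every $z_0\in H^1_0(\Omega)$ and every $\ell=\ell_1+\ell_2+\ell_3$
such that $\Var_{p_1,H^{-1}}(\ell_1)<\infty$ for some $p_1<2$,
$\Var_{p_2,L^2}(\ell_2)<\infty$ for some $p_2<2+4/d$, and $\ell_3$ is regulated
in $L^\infty(\Omega)$.
\end{corollary}

\begin{proof}
By Nash's inequality, Proposition~\ref{prop:loads}(b) applies to
$\cY=L^2(\Omega)$ with $\theta=d/(d+2)$. Hence $\ell\in\fL$.
\end{proof}

\section{Properties of the solutions}\label{s:prop}

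The viscous flow inside a jump has a regularizing effect, which can be read off
from the energy identity.

\begin{proposition}\label{prop:reg}
Let $(S,\hat t,\hat z,\hat\ell)$ be a solution obtained in
Theorem~\ref{thm:main}.
\begin{itemize}
\item[(a)] Almost everywhere on $G$ we have $\hat z'\ne0$, $\fm<\infty$ and
\[
0\in\partial\cR(\hat z')+\frac{\fm}{\norm{\hat z'}_\cV}\bbV\hat z'
+\D\cI(\hat z)-\hat\ell .
\]
\item[(b)] There is $C_1>0$ with the following property. If $\hat\ell\equiv f$
on $(a,b)\subset G$ and $e(s):=\fe(f-\D\cI(\hat z(s)))$, then
$e(s_2)\le e(s_1)+C_1(s_2-s_1)$ for $a\le s_1<s_2\le b$. In particular, $e$ is
bounded on $[a',b]$ for every $a'\in(a,b)$.
\item[(c)] If $\ell$ is bounded in $\cV^*$ and $\D\cI(z_0)\in\cV^*$, then
$\D\cI(\hat z)$ is bounded and weakly continuous in $\cV^*$ on $[0,S]$.
\end{itemize}
\end{proposition}

\begin{proof}
Claim (a): By \eqref{normal}, $\fp=1$ almost everywhere on $G$, which gives the
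first two assertions. Write $\hat\ell-\D\cI(\hat z)=\xi+\zeta$ with $\xi\in K$
and $\norm\zeta_{\cV^*}=\fm$. By \eqref{EDB}, equality holds in
\eqref{Phiprime}. This forces $\la\xi,\hat z'\ra=\cR(\hat z')$ and
$\la\zeta,\hat z'\ra=\norm\zeta_{\cV^*}\norm{\hat z'}_\cV$, which is the
inclusion.

Claim (b): Let $\lambda=\lambda(\max\norm{\hat z}_\cZ)$ and choose $C_1>0$ with
$2\lambda\norm\cdot_\cX\le C_1\norm\cdot_\cV$. Suppose that the estimate fails
for some $s_1<s_2$. Then $e(s_1)<\infty$. By lower semicontinuity there is a
largest $s\in[s_1,s_2)$ with $e(s)\le e(s_1)+C_1(s-s_1)$, and so
$e(r)>e(s)+C_1(r-s)$ on $(s,s_2]$. Put $v=\hat z(s_2)-\hat z(s)$. Since
$\hat z'\ne0$ almost everywhere,
\[
\int_s^{s_2}\fp\dd r>\cR(v)+e(s)\norm v_\cV
+2\lambda\int_s^{s_2}(r-s)\norm{\hat z'(r)}_\cX\dd r
\ge\cR(v)+e(s)\norm v_\cV+\lambda\norm v_\cX^2 .
\]
In the last step we used $r-s\ge\int_s^r\norm{\hat z'}_\cX$. On the other hand,
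\eqref{EDB}, \eqref{garding} and \eqref{fenchel} give
\[
\int_s^{s_2}\fp\dd r=\la f,v\ra-\cI(\hat z(s_2))+\cI(\hat z(s))
\le\cR(v)+e(s)\norm v_\cV+\lambda\norm v_\cX^2 ,
\]
a contradiction. The last assertion follows because $e<\infty$ almost
everywhere.

Claim (c): Let
$B=\sup_t\norm{\ell(t)}_{\cV^*}+\sup_{\xi\in K}\norm\xi_{\cV^*}$. For
$f\in\Val(\hat\ell,s)$ and $z\in\cZ$, the quantities $\fe(f-\D\cI(z))$ and
$\norm{\D\cI(z)}_{\cV^*}$ differ by at most $B$. So $\D\cI(\hat z)$ is bounded in
$\cV^*$ on the closed set $\{0\}\cup([0,S]\setminus G)$. Any other $s$ is
reached from the preceding point of this set through at most two intervals as in
(b). This proves the bound. Weak continuity in $\cV^*$ then follows from weak
continuity in $\cZ^*$.
\end{proof}

\begin{remark}\label{rem:KZ}
If $\ell\in BV([0,T];\cV^*)$, then (B3) holds and
$\hat\ell\in BV([0,S];\cV^*)$ by \eqref{hatl}. If also $\D\cI(z_0)\in\cV^*$,
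then by (c) our solutions satisfy \cite[Definition~4.6]{KZ} in full. Thus the
existence result of \cite{KZ} is a special case of Theorem~\ref{thm:main}. For
such data \cite{KZ} also shows $\hat z\in BV([0,S];\cZ)$. For general data this
is replaced by $\Var_{2,\cZ}(\hat z)<\infty$.
\end{remark}

\section{Optimality of the assumptions}\label{s:opt}

All loads in this section are continuous, so that $\hat\ell=\ell\circ\hat t$.
The first two counterexamples rest on the following necessary condition.

\begin{lemma}\label{lem:nec}
If $\ell\in C([0,T];\cZ^*)$ and a solution exists, then there is a bounded
function $z:[0,T]\to\cZ$ with $\Var_\cX(z)<\infty$ and
$\ell(t)-\D\cI(z(t))\in K$ for all $t$.
\end{lemma}

\begin{proof}
The set $G$ is open by Lemma~\ref{lem:lsc}, and $\hat t$ is locally constant on
it. If $\hat t^{-1}(t)$ were contained in $G$, it would be open and closed in
$[0,S]$, which contradicts $T>0$. Choose $s(t)\in\hat t^{-1}(t)\setminus G$ and
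put $z(t)=\hat z(s(t))$. The function $s(\cdot)$ is increasing, so
$\Var_\cX(z)<\infty$.
\end{proof}

A single lacunary series excludes both endpoints in Corollary~\ref{cor:model}.

\begin{theorem}\label{thm:model}
There is a load
$\ell\in C^{1/2}([0,T];H^{-1}(\Omega))\cap C^{d/(2d+4)}([0,T];L^2(\Omega))$ for
which no system with \eqref{model} has a solution, whatever $\cF$, $\cR$, $\bbV$
and $z_0$ are. In particular, this load has finite $2$-variation in $H^{-1}$ and
finite $(2+4/d)$-variation in $L^2$.
\end{theorem}

\begin{proof}
Take disjoint balls $B_j\subset\Omega$, $j\ge j_0\ge2$, with centers $x_j$ and
radii $h_j=2^{-j}$. Fix $\phi\in C_c^\infty(B(0,1))$ with
$\norm{\nabla\phi}_{L^2}=1$, and put
\[
\phi_j=\phi\Big(\frac{\cdot-x_j}{h_j}\Big),\quad\psi_j=-h_j^2\Delta\phi_j,\quad
N_j=\frac{h_j^{-d-2}}j,\quad\ell(t)=\sum_{j\ge j_0}(\log j)\sin(N_jt)\,\psi_j .
\]
We have $\norm{\psi_j}_{H^{-1}}=h_j^{1+d/2}$ and
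$\norm{\psi_j}_{L^2}=Ch_j^{d/2}$. Hence the norm of $(\log j)\psi_j$ is
$O(N_j^{-\beta})$, with $\beta=1/2$ in $H^{-1}$ and $\beta=d/(2d+4)$ in $L^2$.
Since $N_{j+1}\ge4N_j$, we have $\sum_jN_j^{-\beta}\min\{2,N_jh\}\le Ch^\beta$.
This is the asserted H\"older continuity.

Suppose that $z$ is as in Lemma~\ref{lem:nec}. Let $t'<t''$ and
$v=z(t'')-z(t')$. Adding two copies of \eqref{garding}, and using that $z$ is
bounded in $\cZ$ and $K$ in $L^\infty$, we find
$\frac12\norm v_\cZ^2\le\la\ell(t'')-\ell(t'),v\ra+C\norm v_{L^1}$. Hence
\begin{equation}\label{vH1}
\norm v_\cZ^2\le C\big(t''-t'+\norm v_{L^1(\Omega)}\big).
\end{equation}
Now let $t',t''$ be consecutive extremal points of $\sin(N_jt)$. Test the
difference of the two stability conditions with $\phi_j$. Since
$\la\psi_j,\phi_j\ra=h_j^d$ and $\la Av,\phi_j\ra=h_j^{-2}\int v\psi_j\dd x$,
estimate \eqref{lipF} gives
\[
2h_j^d\log j\le C\big(h_j^d+h_j^{-2}\norm v_{L^1(B_j)}
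+h_j^{d/2}\norm v_\cZ\big).
\]
We use $h_j^{d/2}\norm v_\cZ\le h_j^d+\norm v_\cZ^2$ and \eqref{vH1}. For large
$j$ the factor $\log j$ dominates all constants, and we obtain
\[
h_j^{d+2}\le\norm v_{L^1(B_j)}+h_j^2\big(t''-t'+\norm v_{L^1(\Omega)}\big).
\]
For large $j$ there are at least $cN_j$ such intervals $[t',t'']$ in $[0,T]$.
Summing over them yields $c/j\le\Var_{L^1(B_j)}(z)+Ch_j^2$. The balls are
disjoint, so $\sum_j\Var_{L^1(B_j)}(z)\le\Var_{L^1(\Omega)}(z)<\infty$. This
contradicts $\sum_j1/j=\infty$.
\end{proof}

For general systems, the integral condition of
Proposition~\ref{prop:loads}(c) is exact.

\begin{theorem}\label{thm:dini}
Let $\omega:[0,\infty)\to[0,\infty)$ be continuous and concave with
$\omega(0)=0$. The following are equivalent.
\begin{itemize}
\item[(a)] $\int_0^1\omega(h)h^{-3/2}\dd h<\infty$.
\item[(b)] Every system with {\rm(B1)} has a solution for every $z_0\in\cZ$ and
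every load with $\norm{\ell(t)-\ell(s)}_{\cZ^*}\le\omega(|t-s|)$.
\end{itemize}
If {\rm(a)} fails, there are a system with $\cF=0$ and such a load for which no
initial value admits a solution.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:loads}(c) and Theorem~\ref{thm:main} show that (a) implies
(b). Assume that (a) fails. We build infinitely many finite-dimensional blocks,
in each of which a small rotating load forces a fixed amount of dissipation.

Decomposition of $\omega$: Let $\tilde\omega$ be the piecewise affine
interpolant of $\omega/(4\pi)$ at the points $2^{-j}$, $j\ge0$, extended by a
constant to $[1,\infty)$. It is concave. We have $4\pi\tilde\omega\le\omega$
everywhere and $\omega\le8\pi\tilde\omega$ on $[0,1]$. If $2^j\omega_j\ge0$
denotes the drop of its slope at $2^{-j}$, then
\[
\tilde\omega(h)=\sum\nolimits_j\omega_j\min\{1,2^jh\},\qquad
4\sum\nolimits_j2^{j/2}\omega_j=\int_0^\infty\tilde\omega(h)h^{-3/2}\dd h
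=\infty .
\]
So there are disjoint finite sets $J_m\subset\{j\ge2m\}$, $m\ge1$, and numbers
$0<c_j\le2^{j/2}\omega_j$, $j\in J_m$, with $\sum_{j\in J_m}c_j=1$.

The $m$-th block: We suppress the index $m$, and $j,k$ run through $J_m$. Put
\[
M=4^m,\quad N_j=2^j/M,\quad\tau_j=\frac\pi{N_j+1},\quad
B_j=\sum_{k\ge j}c_k,\quad p_j=B_j^2-(B_j-c_j)^2 .
\]
Then $0<p_j\le2c_jB_j$ and $\sum_jp_j=1$. For $1\le n\le N:=\max_jN_j$ let
\[
\beta_n=\sum_{N_j\ge n}c_j,\qquad\mu_n=\sum_{N_j\ge n}p_je^{-in\tau_j}.
\]
We have $\beta_n^2=\sum_{N_j\ge n}p_j$, and $B_j\le\beta_n\le1$ whenever
$N_j\ge n$. Also $\mu_n\ne0$, since its imaginary part is negative. Regard
$H=\mathbb C^N$ as a real Hilbert space. Let $\Lambda=\operatorname{diag}(inM)$,
which is skew-adjoint, and $U_t=e^{t\Lambda}$. Define $b,\sigma,a\in H$ by
\[
b_n=\frac{\beta_n}{n\sqrt M},\qquad
\sigma_n=-\frac{\mu_n}{n\beta_n\sqrt M},\qquad a=\sigma+b .
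\]
From $|\beta_n^2-\mu_n|\le\sum_{N_j\ge n}p_jn\tau_j$ we get
$|a_n|\le2\pi M^{-1/2}\sum_{N_j\ge n}c_j/N_j$. The $j$-th term of this bound is
a vector with $N_j$ equal entries and norm $2\pi c_j2^{-j/2}\le2\pi\omega_j$,
and it involves only frequencies $nM\le2^j$. Hence
\begin{equation}\label{aest}
|a|\le2\pi\sum\nolimits_j\omega_j,\qquad
|U_ha-a|\le4\pi\sum\nolimits_j\omega_j\min\{1,2^jh\}.
\end{equation}
Since all $\sigma_n$ are nonzero, $\norm v_m:=\max_t|\la U_t\sigma,v\ra|$ is a
norm on $H$. It is invariant under $U_t$. As $|\sigma_n|\le1/(n\sqrt M)$, it
satisfies $\norm v_m\le2^{1-m}|v|$. With $Q_N(x)=\sum_{n\le N}\sin(nx)/n$ we
compute
\[
\la U_t\sigma,\Lambda b\ra=\operatorname{Re}\sum_n\frac in\mu_ne^{inMt}
=\sum_jp_jQ_{N_j}(\tau_j-Mt).
\]
Lemma~\ref{lem:sine} therefore gives
\begin{equation}\label{power}
\norm{\Lambda b}_m=\la\sigma,\Lambda b\ra\ge\tfrac12 .
\end{equation}

The system: Let $\cZ,\cV,\cX$ be the spaces of sequences $v=(v^m)_m$, with $v^m$
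in the $m$-th block, that are defined by the norms
\[
\norm v_\cZ^2=\sum_m|v^m|^2,\qquad\norm v_\cV^2=\sum_m2^{-m}|v^m|^2,\qquad
\norm v_\cX=\cR(v)=\frac12\sum_m\norm{v^m}_m .
\]
With $\cF=0$ this is a system. We identify $\cZ^*$ with $\cZ$ and put
$\ell(t)=(U^m_ta^m)_m$. By \eqref{aest}, $\ell(t)\in\cZ^*$ and
$\norm{\ell(t+h)-\ell(t)}_{\cZ^*}\le4\pi\tilde\omega(h)\le\omega(h)$.

Nonexistence: Let $z$ be as in Lemma~\ref{lem:nec}. In the $m$-th block,
stability means that $|\la U_ta-z^m(t),v\ra|\le\frac12\norm v_m$ for all $v$.
Put $y=\frac1T\int_0^TU_{-t}z^m(t)\dd t$. By invariance,
$|\la a-y,v\ra|\le\frac12\norm v_m$. Since $y-b=\sigma-(a-y)$, we also have
$|\la y-b,v\ra|\le\frac32\norm v_m$. Now \eqref{power} and
$\la y-b,\Lambda(y-b)\ra=0$ give
\[
\norm{\Lambda b}_m=\la a-y,\Lambda b\ra+\la y-b,\Lambda y\ra
\le\tfrac12\norm{\Lambda b}_m+\tfrac32\norm{\Lambda y}_m .
\]
Hence $\norm{\Lambda y}_m\ge1/6$. Integration by parts yields
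$T\Lambda y=z^m(0)-U_{-T}z^m(T)+\int_0^TU_{-t}\dd z^m(t)$, and therefore
\[
T/6\le\norm{z^m(0)}_m+\norm{z^m(T)}_m+\Var_{\norm\cdot_m}(z^m).
\]
The sum of the right hand sides over $m$ is at most
$2(\norm{z(0)}_\cX+\norm{z(T)}_\cX+\Var_\cX(z))<\infty$. This is a
contradiction.
\end{proof}

Finally, the conditions (B1)--(B3) cannot simply be dropped. A load of unbounded
variation can create a moving well that carries the state to infinity.

\begin{theorem}\label{thm:blowup}
For every $p>1$ there are a system, a load $\ell\in C([0,T];\cV^*)$ with
$\Var_{p,\cV^*}(\ell)<\infty$, and $z_0\in\cZ$ with $\D\cI(z_0)=\ell(0)$, for
which no solution on $[0,T]$ exists.
\end{theorem}

\begin{proof}
The system: Choose $\beta\in(1/p,1)$, then $\nu>0$ with $(\beta-\nu)p>1$, and an
odd integer $m\ge3$ with $\beta<1-2/m$. Let $\cZ=\R\times l^2(\mathbb Z)$ with
its usual norm and with elements $z=(x,y)$. Let $\mu_k=2^{-|k|-1}$ and define
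$\cV,\cX$ by
\[
\norm z_\cV^2=x^2+\sum_k(1+|k|)^{-2\nu}y_k^2,\qquad
\norm z_\cX=\cR(z)=|x|+\sum_k\mu_k|y_k| .
\]
Let $\chi(r)=\exp(-1/(4-r^2))$ for $|r|<2$ and $\chi(r)=0$ otherwise. Let
$\gamma(r)\in l^2(\mathbb Z)$ be the unit vector in the direction of
$(\chi(r-k))_k$. The curve $\gamma$ is smooth and $\gamma(r+1)$ is a shift of
$\gamma(r)$, so all its derivatives are bounded. Moreover $\gamma'\ne0$, because
$\log(\gamma_{k+1}/\gamma_k)$ has positive derivative on $[k,k+1]$. The function
$\varphi_w(r):=\la\gamma(w),\gamma(r)\ra$ satisfies
$\varphi_w''(w)=-|\gamma'(w)|^2$. Hence there are $c>0$ and $\delta\in(0,1)$
such that for all $w$
\begin{equation}\label{well}
\varphi_w(w)=1,\qquad\varphi_w'(w)=0,\qquad
\varphi_w''\le-c\ \text{ on }[w-\delta,w+\delta].
\end{equation}
Take a smooth $\Psi\ge0$ with $|\Psi'|\le1$, with $\Psi(u)=4-u$ for $u\le3$, and
constant for large $u$. Put $\cF(z)=\Psi(\la y,\gamma(x^m)\ra)$. Near a point
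$z$, this functional depends only on $x$ and on the $y_k$ with $|k|\le|x|^m+3$.
Its Hessian grows polynomially in $\norm z_\cZ$, and so do the weights of
$\cV^*$ on these coordinates. Thus \eqref{ass:F} holds.

The load: For a large $w_0$ let
\[
w=w(t)=\frac{w_0T}{T-t},\qquad a=w^{-\beta},\qquad\ell(t)=(0,a\gamma(w)),\qquad
\ell(T)=0 .
\]
Both $\ell$ and its derivative with respect to $w$ are $O(w^{\nu-\beta})$ in
$\cV^*$. So the $p$-th power of the increment between $w$ and $w'>w$ is at most
\[
Cw^{(\nu-\beta)p}\min\{1,w'-w\}\le C\int_w^{w'}r^{(\nu-\beta)p}\dd r .
\]
Hence $\ell\in C([0,T];\cV^*)$ and $\Var_{p,\cV^*}(\ell)<\infty$.

The moving well: Write $r=x^m$ and $Y(x)=\gamma(r)+a\gamma(w)$. Since
$\Psi(u)\ge4-u$,
\begin{equation}\label{Eblow}
\cE(t,z):=\cI(z)-\la\ell(t),z\ra\ge4-\tfrac12(1+a^2)+\tfrac12x^2-a\varphi_w(r)
+\tfrac12|y-Y(x)|^2,
\end{equation}
with equality if $|y|\le3$. In what follows, $o(\cdot)$ refers to
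$w_0\to\infty$, uniformly in $w\ge w_0$. On the strip $|r-w|\le\delta$, both the
oscillation of $x^2$ and the quotient $(1+|x|)/(mx^{m-1})$ are
$O(w^{2/m-1})=o(a)$. There, $Y_k(x)=\gamma_k'(r)=0$ for $|k-w|\ge3$, while
$\mu_k=o(a)$ for $|k-w|<3$.

At $t=0$ let $x_0$ minimize $\frac12x^2-a\varphi_w(x^m)$ on the strip. By
\eqref{well}, $x_0$ is an interior point if $w_0$ is large. Then
$z_0=(x_0,Y(x_0))$ is a local minimizer of $\cE(0,\cdot)$, so
$\D\cI(z_0)=\ell(0)$.

Nonexistence: Suppose that a solution exists. The curve $\hat z$ is bounded,
whereas $w(t)\to\infty$ as $t\to T$. So there is a first $s_1$, with
$t:=\hat t(s_1)<T$, at which $\hat z$ reaches the boundary of the moving strip.
Since $0\notin G$, the point $s_0:=\max([0,s_1]\setminus G)$ exists, and
$\hat t\equiv t$ on $[s_0,s_1]$. Put $z=(x,y)=\hat z(s_0)$ and
$\tilde z=(\tilde x,\tilde y)=\hat z(s_1)$. The state $z$ lies in the strip and
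satisfies $\ell(t)-\D\cI(z)\in K$. The $y$-component of this condition gives
$|y|\le1+a+|\mu|\le3$. Hence $\Psi'(\la y,\gamma(r)\ra)=-1$, and the condition
reads
\[
|y_k-Y_k(x)|\le\mu_k\ \text{ for all }k,\qquad
|x-mx^{m-1}\la y,\gamma'(r)\ra|\le1 .
\]
As $\la Y(x),\gamma'(r)\ra=a\varphi_w'(r)$, we conclude that
$\varphi_w'(r)=o(1)$. By concavity, $\varphi_w(r)\ge1-o(1)$. On the other hand,
$\varphi_w(\tilde x^m)\le1-c\delta^2/2$. From \eqref{EDB} on $[s_0,s_1]$ and
from \eqref{Eblow} we now obtain
\[
0\ge\cE(t,\tilde z)-\cE(t,z)+\cR(\tilde z-z)
\ge\tfrac12c\delta^2a-o(a)+\sum_{|k-w|\ge3}
\Big(\tfrac12\tilde y_k^2-\tfrac12y_k^2+\mu_k|\tilde y_k-y_k|\Big).
\]
Every term of the sum is nonnegative, because $|y_k|\le\mu_k$ for these $k$. For
large $w_0$ this is a contradiction.
\end{proof}

\appendix

\section{A chain rule}

\begin{lemma}\label{lem:chain}
Let $f\in\cZ^*$, and let $z\in W^{1,1}(a,b;\cV)$ be bounded in $\cZ$ with
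$\int_a^b\norm{Az-f}_{\cV^*}\norm{\dot z}_\cV\dd t<\infty$. Then
$z\in C([a,b];\cZ)$, and $\cI(z)-\la f,z\ra$ is absolutely continuous. Its
derivative is $\la\D\cI(z)-f,\dot z\ra$, read as $0$ where $\dot z=0$.
\end{lemma}

\begin{proof}
By \eqref{ass:spaces} there is an orthonormal basis $(e_k)$ of $\cV$ with
$Ae_k=\alpha_k\bbV e_k$. Let $u=z-A^{-1}f$ have the coefficients $u_k$. Then
$\norm u_\cZ^2=\sum_k\alpha_ku_k^2$ and
$\sum_k\alpha_k|u_k\dot u_k|\le\norm{Au}_{\cV^*}\norm{\dot u}_\cV$. Summing the
scalar chain rules by dominated convergence, we get
\[
\tfrac12\norm{u(t)}_\cZ^2-\tfrac12\norm{u(s)}_\cZ^2=\int_s^t\la Au,\dot u\ra\dd r .
\]
Thus $u$ is weakly continuous in $\cZ$ and has continuous norm, so it is
continuous. By \eqref{lipF}, $\cF(z)$ is absolutely continuous. With
$v=z(t+h)-z(t)$ we have
$\cF(z(t+h))-\cF(z(t))=\int_0^1\la\D\cF(z(t)+rv),v\ra\dd r$. Since
$\D\cF:\cZ\to\cV^*$ is continuous, the derivative of $\cF(z)$ is
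$\la\D\cF(z),\dot z\ra$ almost everywhere.
\end{proof}

\section{The maximum of a sine polynomial}

The following fact is classical. We recall how it follows from the
Fej\'er--Jackson inequality \cite{J}, which states that
$Q_N(x):=\sum_{n=1}^N\sin(nx)/n\ge0$ on $[0,\pi]$.

\begin{lemma}\label{lem:sine}
With $\tau=\pi/(N+1)$ we have $\max_\R|Q_N|=Q_N(\tau)\ge1/2$.
\end{lemma}

\begin{proof}
Since $Q_N$ is odd and nonnegative on $[0,\pi]$, it suffices to maximize it on
$[0,\pi]$. There,
\[
2Q_N'(x)=\frac{2\sin(Nx/2)\cos((N+1)x/2)}{\sin(x/2)}
=\sin((N+1)x)\cot(x/2)-1-\cos((N+1)x).
\]
The first expression shows that $Q_N$ increases on $[0,\tau]$. For
$x\in[\tau,\pi]$, the second expression and the second mean value theorem give,
for some $\xi\in[\tau,x]$,
\[
2(Q_N(x)-Q_N(\tau))\le\cot(\tau/2)\int_\tau^\xi\sin((N+1)u)\dd u\le0 .
\]
The lower bound follows from Parseval's identity.
\end{proof}

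\end{document}
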